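\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[A short proof of the sharp form of Hal\'asz's theorem]{A short proof of the sharp form of Hal\'asz's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\begin{abstract}
We give a short proof of the sharp form of Hal\'asz's theorem for multiplicative functions bounded by $1$. Averaging the primes between consecutive squares shows that the mean value of any such function satisfies a convolution equation with a bounded kernel and a bounded error. The theorem then follows from one $L^2$ estimate for a convolution. Neither Perron's formula nor a mean value theorem for Dirichlet polynomials is needed.
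\end{abstract}

\maketitle

\section{Introduction}

Let $f:\N\to\C$ be multiplicative, and write
\[
S(x):=\sum_{n\le x}f(n),\qquad
F_x(s):=\prod_{p\le x}\Big(1+\sum_{k=1}^{\infty}\frac{f(p^k)}{p^{ks}}\Big).
\]
Hal\'asz's theorem bounds $S(x)$ in terms of the size of $F_x$ on the $1$-line. We prove it in the form stated by Granville, Harper and Soundararajan~\cite{GHS}. Implied constants are absolute unless indicated.

\begin{theorem}
Let $f$ be multiplicative with $|f(n)|\le1$ for every $n$. For $x\ge2$ put
\[
L(x)^2:=\sum_{|N|\le\log^2x+1}\frac1{N^2+1}\sup_{|t-N|\le1/2}|F_x(1+it)|^2 .
\]
Then
\[
|S(x)|\ll x\frac{L(x)}{\log x}\log\Big(100\frac{\log x}{L(x)}\Big)+x\frac{\log\log x}{\log x}.
\]
\end{theorem}

The theorem originates with Hal\'asz~\cite{Hal1,Hal2}, and the sharp form is essentially due to Montgomery~\cite{Mont}. Our argument gives slightly more: if $K\ge1$ and
\begin{equation}\label{hyp}
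|F_x(1+it)|\le K|1+it|\qquad\text{for all }t\in\R,
\end{equation}
then, with $\log^+z=\max(\log z,0)$,
\begin{equation}\label{main}
|S(x)|\ll \frac{xK}{\log x}\Big(1+\log^+\frac{\log x}{K}\Big).
\end{equation}
A bound of this shape, under a somewhat different hypothesis on $f$, is Corollary~1.2 of~\cite{GHSlong}. Our contribution is the proof.

The classical proofs (see \cite{Mont}, \cite{GS} and \cite[Chapter III.4]{Ten}) first bound $|S(x)|$ by an average of $|S|$. They then apply Plancherel's theorem on the lines $\operatorname{Re}s=1+\alpha$, estimate the mean square of a logarithmic derivative, and integrate over $\alpha$. The proof in~\cite{GHS} instead forms a triple convolution and applies a truncated Perron formula. It then twice uses a mean value theorem for Dirichlet polynomials over primes, which is deduced in~\cite{GHSlong} from the Brun--Titchmarsh inequality.

\vspace{12pt}
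We use Brun--Titchmarsh once, at the outset, to replace the primes by a bounded density while keeping the phases $f(p)$. The outcome is that $\sigma(u)=e^{-u}S(e^u)$ satisfies
\begin{equation}\label{eq}
u\sigma(u)=\int_0^u\chi(v)\sigma(u-v)\,dv+O(1)\quad(u\ge0),\qquad\text{where } |\chi|\le4 .
\end{equation}
This one equation does the work of both the averaging step and the mean value theorem. The former becomes the triangle inequality, and the latter becomes the trivial bound for $\int|\chi|^2$. Since \eqref{hyp} says precisely that the Fourier transform of $\sigma$ is bounded by $K$, a few lines finish the proof.

The equation $u\sigma=\chi*\sigma$ goes back to Wirsing~\cite{Wir}, and a discrete version holds exactly over function fields~\cite{GHSff}. The closest argument to ours is Proposition~3.1 of Granville and Soundararajan~\cite{GS}, where exact solutions are bounded using Plancherel's theorem. Multiplicative functions are treated there by a separate, parallel argument. Section~4 below combines their $L^2$ estimate with a decomposition into scales like that of~\cite{GHS}. Smoothing over short intervals by Brun--Titchmarsh is also familiar, from the classical averaging step. What appears to be new is the observation that \eqref{eq} holds for every $f$ and can be estimated as it stands, with no need to compare $\sigma$ with an exact solution.

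\section{A lemma on primes between squares}

We use the Brun--Titchmarsh inequality~\cite[Theorem 2]{MV}, which states that
\[
\pi(y+h)-\pi(y)\le\frac{2h}{\log h}\qquad(y>0,\ h>1).
\]
Any absolute constant in place of $2$ would serve equally well.

\begin{lemma}
If $|f(p)|\le1$ for all primes $p$, then there is a step function $g$ on $[1,\infty)$ with $|g|\le4$ and
\[
\sum_{p\le y}f(p)\log p=\int_1^y g(w)\,dw+O(\sqrt y)\qquad(y\ge1).
\]
\end{lemma}

\begin{proof}[Proof of Lemma 1]
For each integer $k\ge1$ set
\[
g(w):=\frac1{2k+1}\sum_{k^2<p\le(k+1)^2}f(p)\log p\qquad\text{when }k^2\le w<(k+1)^2 .
\]
By Brun--Titchmarsh,
\[
\sum_{k^2<p\le(k+1)^2}\log p\le2\log(k+1)\cdot\frac{2(2k+1)}{\log(2k+1)}\le4(2k+1),
\]
so $|g|\le4$. The sum and the integral in the lemma are equal when $y$ is a square. For $k^2\le y<(k+1)^2$, each differs from its value at $k^2$ by at most $4(2k+1)\le12\sqrt y$.
\end{proof}

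\section{Proof of Theorem 1: the arithmetic part}

Here we prove \eqref{eq}. Let $y\ge1$. From $\sum_{n\le y}\log(y/n)=\int_1^y\lfloor w\rfloor\,dw/w\le y$ and $\log n=\sum_{p^j\mid n}\log p$ we get
\[
S(y)\log y=\sum_{mp^j\le y}f(mp^j)\log p+O(y).
\]
The terms with $j\ge2$ contribute at most $y\sum_p\frac{\log p}{p(p-1)}\ll y$. When $j=1$ we have $f(mp)=f(m)f(p)$ unless $p\mid m$, so replacing $f(mp)$ by $f(m)f(p)$ costs at most $2y\sum_p\frac{\log p}{p^2}\ll y$. This gives the standard relation
\[
S(y)\log y=\sum_{m\le y}f(m)\sum_{p\le y/m}f(p)\log p+O(y).
\]
Apply Lemma 1 to the inner sum. As $\sum_{m\le y}\sqrt{y/m}\le2y$, we obtain
\[
S(y)\log y=\sum_{m\le y}f(m)\int_1^{y/m}g(w)\,dw+O(y)=\int_1^y g(w)S(y/w)\,dw+O(y).
\]
Dividing by $y$ and substituting $y=e^u$, $w=e^v$ gives \eqref{eq}, with $\chi(v):=g(e^v)$.

\section{Proof of Theorem 1: the Fourier part}

Fix $x\ge2$, and let $K\ge1$ satisfy \eqref{hyp}. We may assume that $f(p^k)=0$ for all $p>x$ and $k\ge1$, since this changes neither $S(x)$ nor $F_x$. Then $\sum_n|f(n)|/n<\infty$. The function $\sigma(u)=e^{-u}S(e^u)$, which vanishes for $u<0$ and satisfies $|\sigma|\le1$, is therefore integrable, and
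\[
\widehat\sigma(t):=\int_{\R}\sigma(u)e^{-itu}\,du
=\sum_{n=1}^\infty f(n)\int_{\log n}^\infty e^{-(1+it)u}\,du
=\frac{F_x(1+it)}{1+it}.
\]
Thus $|\widehat\sigma|\le K$.

For $V>0$ let $\chi_V$ equal $\chi$ on $[0,2V]$ and $0$ elsewhere. By Plancherel's theorem,
\[
\|\chi_V*\sigma\|_2\le K\|\chi_V\|_2\le4K\sqrt{2V}.
\]
For $V\le u\le2V$ the integral in \eqref{eq} equals $(\chi_V*\sigma)(u)$. Hence, by Cauchy--Schwarz,
\begin{equation}\label{dyadic}
\int_V^{2V}|\sigma(u)|\,du\le\frac1V\int_V^{2V}|(\chi_V*\sigma)(u)|\,du+O(1)
\le\frac{\|\chi_V*\sigma\|_2}{\sqrt V}+O(1)\ll K .
\end{equation}
On the other hand, \eqref{eq} at $u=\log x$ gives
\begin{equation}\label{top}
\frac{\log x}{x}|S(x)|\le4\int_0^{\log x}|\sigma(u)|\,du+O(1).
\end{equation}
The range $u\le K$ contributes at most $K$ to this integral. What remains is covered by $O\big(1+\log^+\frac{\log x}K\big)$ intervals $[V,2V]$, each contributing $O(K)$ by \eqref{dyadic}. This proves \eqref{main}.

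\vspace{12pt}
Finally we translate \eqref{main} into the notation of Theorem 1, writing $L=L(x)$. Mertens' estimate, in the explicit form \cite[(3.30)]{RS}, gives
\[
|F_x(1+it)|\le\prod_{p\le x}\frac p{p-1}\le e^\gamma\Big(1+\frac1{\log^2x}\Big)\log x\le6\log x .
\]
So $L\le12\log x$ and $\log(100\log x/L)>2$. (An explicit constant is needed only because the statement contains the number $100$.)

If $|t|>\log^2x$, the last display gives $|F_x(1+it)|\le9|t|$. If $|t|\le\log^2x$ and $N$ is an integer nearest to $t$, then $|F_x(1+it)|^2\le(N^2+1)L^2\le2(1+t^2)L^2$. Thus \eqref{hyp} holds with $K=9\max(L,1)$. For $x\ge3$, the right side of \eqref{main} is then at most a constant times the first term in Theorem 1 if $L\ge1$, and at most a constant times the second term if $L<1$. For $2\le x<3$ the theorem follows from $|S(x)|\le2$.\footnote{Since $\log\log x$ can be negative in this range, we check that the stated bound is $\gg1$. Here $F_x$ is a single Euler factor, and the terms $N=\pm1$ give
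$L\ge\frac12|F_x(1+\frac{3i}2)+F_x(1-\frac{3i}2)|\ge\frac12\big(1-\cos(\frac32\log2)\big)>\frac15$.
Hence $L\log(100\log x/L)+\log\log x>\frac25+\log\log2>0$.}
\qed

\begin{remark}
The logarithm in Theorem 1 counts the intervals $[V,2V]$. Suppose that $f(p)=0$ for all $p>x^c$, where $0<c<1$. Then $\chi(v)=0$ for $v\ge c\log x+\log4$, so the integral in \eqref{top} may be restricted to $u\ge(1-c)\log x-\log4$. Using $|\sigma|\le1$ below $(1-c)\log x$, and \eqref{dyadic} on $O_c(1)$ intervals above it, we get
\[
|S(x)|\ll_c\frac{x}{\log x}\,(L(x)+1).
\]
This recovers the improvement for functions supported on smooth numbers that was pointed out in \cite[Section 3]{GHS}.
\end{remark}

\end{document}
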